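\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\PF}{\operatorname{PF}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\hh}{\tilde h}
\newcommand{\Z}{\mathbb Z}

\title[Betti sequences with four or five generators]
{Betti sequences of numerical semigroup rings with four or five generators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let \(S\) be a numerical semigroup of type \(\tau\) with \(\rho\) minimal
relations.  For every \(S\) with four minimal generators we obtain an exact
formula for \(\rho-\tau\), and deduce that
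\[
\tau+1\le\rho\le\tau+5.
\]
Each pair of integers satisfying these inequalities with \(\rho\ge11\)
occurs.  This determines the Betti sequences of monomial curves in affine
four-space up to finitely many small cases.  For every \(S\) with five
minimal generators we prove that \(\tau<9\rho\) and
\(\rho\le240\tau+135\), and that any one of the Betti numbers
\(\beta_1,\ldots,\beta_4\) bounds the others linearly.  This answers the
uniform boundedness problem of Moscariello and Sammartano in embedding
dimension five.  No Gorenstein-type hypothesis is imposed.  The proofs
count isolated vertices and maximal edges in the squarefree divisor
complexes of \(S\) and of its canonical ideal.
\end{abstract}

\maketitle

\section{Introduction}

Let \(S=\langle n_1,\ldots,n_e\rangle\) be a numerical semigroup of
embedding dimension \(e\), with its generators listed in any order.  Fix a
field \(\Bbbk\), and present the semigroup ring as
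\[
R=\Bbbk[S]\cong P/I_S,
\qquad P=\Bbbk[x_1,\ldots,x_e],\qquad \deg x_i=n_i.
\]
Write \(\beta_p=\dim_\Bbbk\Tor_p^P(R,\Bbbk)\).  Then \(\rho=\beta_1\) is the
number of minimal relations of \(S\), and \(\tau=\beta_{e-1}\) is its type.
For \(e=3\), Herzog showed that the Betti sequence is \((1,2,1)\) or
\((1,3,2)\) \cite{Herzog70}.  For \(e=4\) it has the form
\[
(1,\rho,\rho+\tau-1,\tau),
\]
and neither \(\rho\) nor \(\tau\) is bounded, by examples of Bresinsky
\cite{BrPrime} and Backelin \cite[p.~75]{FGH}.  We ask which pairs
\((\rho,\tau)\) occur for \(e=4\), and how the Betti numbers constrain one
another for \(e=5\).

With four generators, exact answers are known close to the Gorenstein case.
A symmetric semigroup has three or five relations \cite{BrSym}, and an
almost symmetric one has at most seven \cite{Eto17,HW19}.  Zhang recently
showed that the other nearly Gorenstein semigroups have
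\((\rho,\tau)=(4,2)\), \((5,2)\), or \((6,3)\) \cite{Zhang26}; that paper
was the starting point of this one.  Much less was known without a
hypothesis on \(S\).  Bresinsky proved \(\rho\le9\tau+4\)
\cite[Theorem~7]{Br88}, and Chomicz improved this to
\[
\tau-11\le\rho\le4\tau+5
\]
\cite[Theorem~1.4]{Chomicz26}.  These estimates leave open whether the
difference \(\rho-\tau\) is bounded.

With five generators the basic question is qualitative.  Moscariello and
Sammartano ask whether, in a family of fixed embedding dimension, the
numbers \(\beta_1,\ldots,\beta_{e-1}\) must be all bounded or all unbounded
\cite[Problem~24]{MSopen}.  Chomicz's theorem settles \(e=4\).  For \(e=5\),
the special case \(\tau=1\) is Bresinsky's problem on the relations of
symmetric semigroups; he treated it under the additional assumption
\(n_1+n_2=n_3+n_4\) \cite{Br79}.  The type of a five-generated semigroup is
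known to be bounded when \(S\) is almost symmetric \cite{Mos23} or nearly
Gorenstein \cite{MSfive}.

Generic toric ideals suggest what to expect.  Their minimal resolutions
come from the Scarf complex \cite{PS98}, whose quotient by the lattice of
relations is a torus \cite{BHS94}.  The resulting linear relations among
face numbers, studied by Bj\"orner \cite{Bj00}, express every Betti number
in terms of \(\rho\) when \(e\le5\).  For \(e=4\) they give
\(\rho=\tau+1\).  The obstacle is that passing to a generic deformation
changes the Betti numbers, and one has no control over the cancellations.

We therefore count directly in the squarefree divisor complexes
\(\Delta_s\), whose homology computes the graded Betti numbers.  Each vertex
is isolated in exactly one disconnected \(\Delta_s\), and in exactly
\(\tau\) disconnected Alexander duals.  Maximal edges are counted by the
corners of staircases in two variables.  On four vertices these counts
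combine into an identity
\[
\rho-\tau=9-T-G,
\]
in which \(T\ge4\) depends only on the four critical relations and \(G\) is
the number of complexes \(\Delta_s\) of a certain shape.  On five vertices
one configuration escapes the counts.  We control it by comparing
factorizations attached to a fixed pseudo-Frobenius number.

\begin{theorem}[Main theorem]\label{thm:main}
Let \(S\) be a numerical semigroup of embedding dimension \(e\), and let
\(\Bbbk\) be any field.
\begin{enumerate}
\item If \(e=4\), then
\[
\tau+1\le\rho\le\tau+5.
\]
Conversely, every pair of integers satisfying these inequalities, with
\(\rho=9\) or \(\rho\ge11\), is attained by a numerical semigroup of
embedding dimension four.
\item If \(e=5\), then
\[
\tau<9\rho,\qquad \rho\le240\tau+135,\qquad
\rho\le\beta_2<14\rho,\qquad \tfrac52\tau\le\beta_3<22\rho.
\]
In particular, on any family of five-generated numerical semigroups,
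\(\beta_1,\ldots,\beta_4\) are either all bounded or all unbounded.
\end{enumerate}
\end{theorem}

Section~\ref{sec:prelim} establishes the counting lemmas in every embedding
dimension.  Section~\ref{sec:four} proves the identity for \(e=4\).
Section~\ref{sec:five} treats \(e=5\) and records the consequences for
symmetric and nearly Gorenstein semigroups.  Appendix~\ref{app:sharp}
constructs the examples, the first of which is
\(\langle20,29,32,33\rangle\), with Betti sequence \((1,9,12,4)\).

We do not classify the finitely many pairs with \(\rho\le8\) or \(\rho=10\)
allowed by part~(1).  Some of them do not occur, and the results of
\cite{BrSym,Eto17,HW19,Zhang26} remain more precise on their own classes.
The constants in part~(2) are not claimed to be optimal, and the uniform
boundedness problem for \(e\ge6\) is not addressed.

\section{Preliminaries}\label{sec:prelim}

We shall need submonoids generated by some of the \(n_i\), so we begin in
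slightly greater generality.  Let \(H\) be the monoid generated by positive
integers \(n_1,\ldots,n_e\), where \(e\ge3\).  A \emph{relative ideal} is a
nonempty set \(E\subseteq\Z H\), bounded below, with \(E+H\subseteq E\).
Put \([e]=\{1,\ldots,e\}\) and \(n_A=\sum_{i\in A}n_i\).  For \(s\in\Z H\),
the squarefree divisor complex is
\[
\Delta_s(E)=\{A\subseteq[e]:s-n_A\in E\}.
\]
An index \(i\) is a \emph{vertex} only if \(\{i\}\) is a face.  A complex is
\emph{disconnected} if it has at least two components.  We write \(\hh_p\)
for the dimension of reduced homology over \(\Bbbk\).

The degree-\(s\) part of the Koszul complex of the \(P\)-module
\(\Bbbk[E]\) is the augmented chain complex of \(\Delta_s(E)\)
\cite{CM91,BH97}.  Hence the Betti numbers of this torsion module satisfy
\begin{equation}\label{eq:betti}
\beta_p(E)=\sum_s\hh_{p-1}(\Delta_s(E)),
\qquad \sum_{p=0}^{e-1}(-1)^p\beta_p(E)=0.
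\end{equation}
In particular, \(\beta_0(E)\) counts the minimal generators of \(E\), and
\(\beta_{e-1}(E)\) counts the \(f\notin E\) such that \(f+n_i\in E\) for all
\(i\).

The set \(E^\vee=\{x\in\Z H:-x\notin E\}\) is again a relative ideal.  If
\(\Delta^\vee=\{A:[e]\setminus A\notin\Delta\}\) denotes the Alexander dual,
then
\begin{equation}\label{eq:dual}
\Delta_{n_{[e]}-s}(E^\vee)=\Delta_s(E)^\vee,
\qquad \hh_p(\Delta^\vee)=\hh_{e-3-p}(\Delta).
\end{equation}
The first equality follows from the definitions, and the second is
combinatorial Alexander duality \cite{BT09}.  Thus
\(\beta_p(E^\vee)=\beta_{e-1-p}(E)\).

When \(E=H=S\) we write simply \(\Delta_s\).  Its faces are the subsets of
the supports of the factorizations of \(s\).  The relative ideal \(S^\vee\)
is a translate of the canonical ideal.  It is minimally generated by the
\(\tau\) integers \(-f\), where \(f\) runs through the set \(\PF(S)\) of
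pseudo-Frobenius numbers.  So for each \(x\notin S\) there is
\(f\in\PF(S)\) with \(f-x\in S\).

Our first count replaces the fact that, in a triangulated torus, each face
of codimension one lies in two facets.

\begin{lemma}[Isolated vertices]\label{lem:isolated}
For each \(i\in[e]\), there are exactly \(\beta_0(E)\) degrees \(s\) such
that \(\Delta_s(E)\) is disconnected and has \(i\) as an isolated vertex.
Consequently,
\begin{equation}\label{eq:last}
e\,\beta_{e-1}(E)\le2\beta_{e-2}(E).
\end{equation}
If \(e=3\), then \(\beta_2(E)\le2\beta_0(E)\).
\end{lemma}

\begin{proof}
Let \(U=\{s\in E:s-n_j\notin E\text{ for all }j\ne i\}\), a finite set.  If
\(s\in U\) and \(s-n_i\in E\), then \(s-n_i\in U\).  Hence the maximal
progressions of difference \(n_i\) in \(U\) begin exactly at the minimal
generators of \(E\).  Now \(i\) is an isolated vertex of \(\Delta_s(E)\) if
and only if \(s-n_i\in U\), and there is then another vertex if and only if
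\(s\notin U\).  Each progression therefore contributes one degree.

A complex with \(c\ge2\) components has at most \(c\le2(c-1)\) isolated
vertices.  Summing over \(s\) gives \(e\beta_0(E)\le2\beta_1(E)\), and
applying this to \(E^\vee\) gives \eqref{eq:last}.  For \(e=3\), substitute
\(\beta_1(E)=\beta_0(E)+\beta_2(E)\).
\end{proof}

The same count also controls pairs of vertices that become isolated when a
third vertex is deleted.

\begin{lemma}[Split pairs]\label{lem:split}
Let \(y,y',w\) be distinct indices.  Call \(s\) \emph{split} if \(y\) and
\(y'\) are vertices of \(\Delta_s(E)\) and neither has a neighbor other than
\(w\).  There are at most \(2\beta_0(E)\) degrees \(s\) such that \(s\) is
split and \(s+n_w\) is not.
\end{lemma}

\begin{proof}
We have \(\Delta_{s-n_w}(E)\subseteq\Delta_s(E)\).  So if a residue class
modulo \(n_w\) contains split degrees, they are consecutive terms of that
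class, starting from the first degree \(s_0\) at which \(y\) and \(y'\) are
both vertices.  One of \(y,y'\) is not a vertex of \(\Delta_{s_0-n_w}(E)\).
It is then not adjacent to \(w\) in \(\Delta_{s_0}(E)\), so it is isolated
there.  By Lemma~\ref{lem:isolated} there are at most \(2\beta_0(E)\)
possibilities for \(s_0\), and each class has only one last split degree.
\end{proof}

We now return to \(E=H=S\).  For a proper subset \(W\subset[e]\), put
\begin{align*}
Q_W&=\{s\in S:s-n_z\notin S\text{ for all }z\notin W\},\\
M_W&=\{h\in Q_W:h+n_w\notin Q_W\text{ for all }w\in W\}.
\end{align*}
These finite sets index monomial bases of \(R/(x_z:z\notin W)\) and of its
socle.  We use the following immediate facts without further comment.  If
\(s,s'\in S\) and \(s+s'\in Q_W\), then \(s\in Q_W\).  Distinct elements of
\(Q_W\) are incongruent modulo \(n_z\) for each \(z\notin W\).  Distinct
elements of \(M_W\) do not differ by an element of \(S\).

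Call an edge of a complex \emph{inner} if it is a maximal face and each of
its endpoints has a further neighbor.  When \(|W|=2\), we have \(h\in M_W\)
if and only if \(W\) is an inner edge of \(\Delta_{h+n_W}\).  The next lemma
expresses the fact that a planar staircase has one more inner corner than
outer corners.

\begin{lemma}[Staircases in two variables]\label{lem:stair}
Let \(W=\{c,d\}\).  Let \(a_W\) count the degrees \(s\) such that
\(\Delta_s\) is disconnected and has the edge \(W\) as a component.  Let
\(\varepsilon_W\) count those such that \(\Delta_s\) consists of the two
isolated vertices \(c,d\).  Then \(\varepsilon_W\le1\) and
\[
|M_W|=1+a_W-\varepsilon_W.
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:isolated} gives \(\varepsilon_W\le1\).  Let \(q\) be the
indicator function of \(Q_W\), and set
\[
\chi(s)=q(s)-q(s-n_c)-q(s-n_d)+q(s-n_c-n_d).
\]
Then \(\sum_s\chi(s)=0\), and \(\chi\) vanishes outside \(S\).

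If \(s\in Q_W\), then \(\chi(s)=\sum_{A\in\Delta_s}(-1)^{|A|}\).  This is
\(1\) for \(s=0\), is \(-1\) in a degree counted by \(\varepsilon_W\), and
is \(0\) otherwise.

If \(s\in S\setminus Q_W\), then \(\Delta_s\) has a vertex outside \(W\).
Here \(q(s-n_c)=1\) exactly when \(c\) is a vertex with no neighbor outside
\(W\), and \(q(s-n_c-n_d)=1\) exactly when \(W\) is a maximal face.  So if
\(W\) is a face, \(\chi(s)\) is \(1\) when \(W\) is inner, \(-1\) when \(W\)
is a component, and \(0\) otherwise.  If \(W\) is not a face, \(-\chi(s)\)
is the number of isolated vertices among \(c,d\).  By
Lemma~\ref{lem:isolated}, these last numbers add up to
\(2-2\varepsilon_W\).  Therefore
\[
0=1-\varepsilon_W+|M_W|-a_W-(2-2\varepsilon_W).\qedhere
\]
\end{proof}

\section{The four-generated case}\label{sec:four}

In this section \(e=4\), so that \(\beta_2=\rho+\tau-1\).
Lemma~\ref{lem:stair} relates inner edges to \(\rho\), and
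Lemma~\ref{lem:isolated}, applied to \(S^\vee\), relates hollow triangles to
\(\tau\).  The link between them is that, on four vertices, these two kinds
of faces almost determine the first homology.

For a complex \(\Delta\) on \([4]\), let \(m(\Delta)\) be its number of
inner edges.  Let \(t(\Delta)\) be its number of three-element minimal
nonfaces if \(\hh_1(\Delta)>0\), and let \(t(\Delta)=0\) otherwise.  Put
\(g(\Delta)=1\) if \(\Delta\) has dimension one and has an inner edge, and
\(g(\Delta)=0\) otherwise.

\begin{lemma}[A local identity]\label{lem:local}
Every complex \(\Delta\) on \([4]\) satisfies
\[
m(\Delta)+t(\Delta)=3\hh_1(\Delta)+g(\Delta).
\]
\end{lemma}

\begin{proof}
A union of triangles of a tetrahedron has no first homology, and attaching
edges with a free endpoint creates none.  Thus all four terms vanish when
there is no inner edge.  Three triangles cover all six edges, so a complex
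with an inner edge has at most two triangles.  The possibilities are as
follows.
\[
\begin{array}{l|cccc}
\Delta & m & t & \hh_1 & g\\ \hline
\text{a path with three edges} & 1&0&0&1\\
\text{a 3-cycle, possibly with a further vertex of degree}\le1 & 3&1&1&1\\
\text{a 4-cycle} & 4&0&1&1\\
\text{the graph }K_4\text{ minus an edge} & 5&2&2&1\\
\text{the graph }K_4 & 6&4&3&1\\
\text{one triangle and two further edges} & 2&1&1&0\\
\text{one triangle and three further edges} & 3&3&2&0\\
\text{two triangles and one further edge} & 1&2&1&0
\end{array}
\]
The identity holds in each row.
\end{proof}

Assign to each disconnected complex on \([4]\) a weight, according to the
numbers of vertices in its components:
\[
\begin{array}{c|ccccccc}
\text{sizes}&(2,2)&(1,2)&(1,3)&(1,1)&(1,1,2)&(1,1,1)&(1,1,1,1)\\ \hline
\text{weight}&0&1&2&3&3&4&6
\end{array}
\]
Let \(T\) be the total weight of the disconnected \(\Delta_s\), and let
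\(G=\sum_s g(\Delta_s)\).  Only complexes with an isolated vertex contribute
to \(T\).  They occur in the at most four \emph{critical degrees}
\(\alpha_in_i\), where \(\alpha_i\) is the least positive integer such that
\(\alpha_in_i\) is a sum of the other generators.

\begin{proposition}[An exact formula]\label{prop:formula}
If \(e=4\), then \(\rho-\tau=9-T-G\).
\end{proposition}

\begin{proof}
For a disconnected complex, \(2\hh_0\) equals the weight plus the number of
two-vertex components, except that \(1\) must be subtracted for sizes
\((1,1)\).  Summing over all degrees gives
\(2\rho=T+\sum_W(a_W-\varepsilon_W)\), where \(W\) runs through the six
pairs.  By Lemma~\ref{lem:stair},
\[
\sum_s m(\Delta_s)=\sum_W|M_W|=6+2\rho-T.
\]

By \eqref{eq:dual}, \(\hh_1(\Delta)>0\) if and only if \(\Delta^\vee\) is
disconnected.  Moreover, \([4]\setminus\{i\}\) is a minimal nonface of
\(\Delta\) if and only if \(i\) is an isolated vertex of \(\Delta^\vee\).
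Lemma~\ref{lem:isolated} for \(S^\vee\) therefore gives
\(\sum_s t(\Delta_s)=4\tau\).

Summing Lemma~\ref{lem:local} over \(s\) now yields
\[
(6+2\rho-T)+4\tau=3(\rho+\tau-1)+G,
\]
which is the stated formula.
\end{proof}

\begin{proposition}\label{prop:four}
If \(e=4\), then \(\tau+1\le\rho\le\tau+5\).
\end{proposition}

\begin{proof}
Inequality \eqref{eq:last} reads \(4\tau\le2(\rho+\tau-1)\), which is the
lower bound.  The weight of a disconnected complex is at least its number
of isolated vertices, so \(T\ge4\) by Lemma~\ref{lem:isolated}.  Since
\(G\ge0\), Proposition~\ref{prop:formula} gives the upper bound.
\end{proof}

\section{The five-generated case}\label{sec:five}

In this section \(e=5\).  The two directions of the comparison use
different staircases.  Those in three variables bound the whole resolution
in terms of \(\rho\), and those in two variables bound \(\rho\) in terms of
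\(\tau\).

\subsection{Bounding the resolution by the number of relations}

The complement of a staircase in three variables is a relative ideal of a
three-generated monoid, so the last assertion of Lemma~\ref{lem:isolated}
applies to it.

\begin{lemma}[Socles in three variables]\label{lem:three}
If \(|W|=3\), then \(|M_W|\le2\rho\).
\end{lemma}

\begin{proof}
Put \(H=\langle n_w:w\in W\rangle\) and \(E=H\setminus Q_W\).  Then \(E\) is
a relative ideal of \(H\), and \(|M_W|\le\beta_2(E)\le2\beta_0(E)\).  It
suffices to show that \(\Delta_s\) is disconnected for every minimal
generator \(s\) of \(E\).

Such an \(s\) has a factorization supported in \(W\), and also one that is
not.  If \(\Delta_s\) were connected, some factorization of the first kind
would share an index \(w\in W\) with one of the second kind.  Then
\(s-n_w\in E\), contrary to minimality.
\end{proof}

We pass from these socles to \(\beta_2\) by computing Koszul homology first
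in three variables and then in the remaining two.  This leaves an error
term, which is removed by averaging over the ten choices of variables.

\begin{proposition}\label{prop:five-upper}
If \(e=5\), then
\[
\rho\le\beta_2<14\rho,\qquad \tfrac52\tau\le\beta_3<22\rho,\qquad
\tau<9\rho.
\]
\end{proposition}

\begin{proof}
Fix \(Z\subset[5]\) with \(|Z|=3\), and let \(\{c,d\}\) be its complement.
The Koszul homology modules \(K_q=H_q(x_z:z\in Z;R)\) have finite length.
Put \(b_{p,q}=\dim\Tor_p^{\Bbbk[x_c,x_d]}(K_q,\Bbbk)\).  Then
\[
b_{0,0}=1,\qquad b_{1,q}=b_{0,q}+b_{2,q},\qquad
b_{2,q}=\dim\operatorname{Soc}K_q.
\]
In the spectral sequence
\(E^2_{p,q}=\Tor_p^{\Bbbk[x_c,x_d]}(K_q,\Bbbk)\Rightarrow
\Tor^P_{p+q}(R,\Bbbk)\), the only differentials are
\(E^2_{2,q}\to E^2_{0,q+1}\).  Let \(r\) be the rank of the one with
\(q=0\), and let \(\iota_Z\) be the rank of the edge map
\(K_2\to\Tor_2^P(R,\Bbbk)\).  Then
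\[
\rho=b_{1,0}+b_{0,1}-r,\qquad \beta_2=(b_{2,0}-r)+b_{1,1}+\iota_Z,
\]
and hence
\begin{equation}\label{eq:spectral}
\beta_2-\iota_Z=\rho-1+\dim\operatorname{Soc}K_1.
\end{equation}

\emph{The socle term.}
Taking coefficients of Koszul cycles defines an \(R\)-linear map
\[
K_1\longrightarrow\bigoplus_{i\in Z}R/(x_z:z\in Z\setminus\{i\}).
\]
In degree \(s\), a class in \(K_1\) is described by one scalar for each
component of the induced complex \(\Delta_s|_Z\), and these scalars have sum
zero.  The map records the scalars of the isolated vertices.  At most one
component has more than one vertex, so the map is injective.
Lemma~\ref{lem:three} gives \(\dim\operatorname{Soc}K_1\le6\rho\).

\emph{The error term.}
We claim that \(\sum_Z\iota_Z\le5\beta_2\).  In degree \(s\) the edge map is
\(\widetilde H_1(\Delta_s|_Z)\to\widetilde H_1(\Delta_s)\), of rank at most
one.  As there are ten sets \(Z\), it suffices to show that at most five of
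these maps are nonzero when \(\hh_1(\Delta_s)=1\).  In that case
\(\hh_1(\Delta_s^\vee)=1\) by \eqref{eq:dual}.  Choose a simple cycle in
\(\Delta_s^\vee\) with nonzero homology class; it has at most five edges.
If the map for \(Z\) is nonzero, then \(Z\) is a minimal nonface, and
adjoining it to \(\Delta_s\) kills the first homology.  Dually, deleting the
edge \([5]\setminus Z\) kills the first homology of \(\Delta_s^\vee\).  That
edge must lie on the chosen cycle, which proves the claim.

Summing \eqref{eq:spectral} over \(Z\) gives \(5\beta_2\le10(7\rho-1)\), so
\(\beta_2\le14\rho-2\).  By \eqref{eq:last} and \eqref{eq:betti},
\[
\tfrac32\tau\le\beta_3-\tau=\beta_2-\rho+1\le13\rho-1.
\]
All the stated inequalities follow.
\end{proof}

\subsection{Bounding the number of relations by the type}

A complex on five vertices has at most one component with three or more
vertices.  Hence \(\rho\) is at most the total number of components with one
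or two vertices in the disconnected \(\Delta_s\).
Lemmas~\ref{lem:isolated} and~\ref{lem:stair} give
\begin{equation}\label{eq:rho-socle}
\rho\le5+\sum_{|W|=2}a_W\le5+\sum_{|W|=2}|M_W|.
\end{equation}

Fix \(W=\{c,d\}\), with complement \(Z\).  For \(h\in M_W\) and \(w\in W\),
the set
\[
N_w(h)=\{z\in Z:h+n_w-n_z\in S\}
\]
is nonempty.  Lemma~\ref{lem:split} will count every \(h\) except those for
which \(N_c(h)\) and \(N_d(h)\) are distinct two-element sets.  We deal with
these first, after setting aside one end of the staircase.

Call \(h\in M_W\) \emph{terminal} if \(h=in_c+jn_d\) for some \(i,j\ge0\)
with \((j+1)n_d\notin Q_W\).  In that case \(j\) is the largest integer with
\(jn_d\in Q_W\).  Two terminal elements thus differ by a multiple of
\(n_c\), so there is at most one.

\begin{lemma}[Corners under one pseudo-Frobenius number]\label{lem:rigid}
Write \(Z=\{a,b,y\}\).  At most \(3\tau\) nonterminal elements \(h\in M_W\)
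satisfy \(N_d(h)=\{a,b\}\) and \(N_c(h)=\{b,y\}\).
\end{lemma}

\begin{proof}
Let \(h\) be such an element.  Since \(h-n_b\notin S\), we can choose
\(f\in\PF(S)\) with \(f-h+n_b\in S\).  A factorization of this element
cannot involve \(b\), \(c\), or \(d\), because \(h\), \(h+n_c-n_b\), and
\(h+n_d-n_b\) lie in \(S\) while \(f\) does not.  Also, \(h+n_d\) has a
factorization involving \(b\).  It cannot involve \(d\), since
\(h-n_b\notin S\), nor \(y\), since \(y\notin N_d(h)\).  Thus
\begin{equation}\label{eq:two-fact}
f+n_b=h+u\,n_a+v\,n_y,\qquad h+n_d=k\,n_a+l\,n_b+m\,n_c,
\end{equation}
with nonnegative coefficients and \(l\ge1\).  Write \(h=in_c+jn_d\) with
\(i,j\ge0\).  If \(m\ge i\), then \((j+1)n_d\in n_b+S\), and \(h\) is
terminal.  So \(m<i\), and \(\bar h=h-mn_c\) belongs to \(Q_W\).

We show that a given \(f\) is chosen for at most three elements.  Let
\(h\ne h'\) be two of them, with \(l\le l'\), where primes denote the data of
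\(h'\).  Then
\[
\bar h'=\bar h+(k'-k)n_a+(l'-l)n_b.
\]
If \(l=l'\), then \(\bar h'=\bar h\), since both lie in \(Q_W\).  This makes
\(h-h'\) a multiple of \(n_c\), which is impossible in \(M_W\).  Hence
\(l<l'\), and
\[
f=\bar h+m'n_c+(l'-l-1)n_b+v'n_y+(k'+u'-k)n_a.
\]
As \(f\notin S\), it follows that \(k'+u'<k\).  Next, \eqref{eq:two-fact}
gives
\[
h'+n_d=(k+u-u')n_a+l\,n_b+m\,n_c+(v-v')n_y.
\]
The coefficient of \(n_a\) is positive and \(y\notin N_d(h')\), so
\(v\le v'\).  Equality would make \(h\) and \(h'\) congruent modulo \(n_a\).
Therefore
\begin{equation}\label{eq:order}
l<l',\qquad k'+u'<k,\qquad v<v'.
\end{equation}

Now take three elements \(h_1,h_2,h_3\) with the same \(f\), ordered so that
\(l_1<l_2<l_3\).  For \(r=2,3\), \eqref{eq:two-fact} gives
\[
f+n_b+n_d=(k_r+u_r)n_a+l_rn_b+m_rn_c+v_rn_y.
\]
Adding the difference of these two expressions to the factorization of
\(h_1+n_d\), we obtain
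\begin{align*}
h_1+n_d={}&(k_1-k_2-u_2+k_3+u_3)n_a+(l_1-l_2+l_3)n_b\\
&+(m_1-m_2+m_3)n_c+(v_3-v_2)n_y.
\end{align*}
By \eqref{eq:order}, the coefficients of \(n_a\), \(n_b\), and \(n_y\) are
positive.  Since \(y\notin N_d(h_1)\), the remaining coefficient is
negative, that is, \(m_2>m_1+m_3\).  Four elements with
\(l_1<l_2<l_3<l_4\) would give both \(m_2>m_3\) and \(m_3>m_2\).
\end{proof}

\begin{proposition}\label{prop:five-lower}
If \(e=5\), then \(\rho\le240\tau+135\).
\end{proposition}

\begin{proof}
By \eqref{eq:rho-socle}, it suffices to prove \(|M_W|\le24\tau+13\) for each
of the ten pairs \(W=\{c,d\}\).  Every \(h\in M_W\) falls under one of three
cases.

\emph{One of \(N_c(h),N_d(h)\) has a single element.}
Suppose \(N_c(h)=\{a\}\), and put \(s=h+n_c\).  The vertices of \(\Delta_s\)
include \(c,a\) and lie in \(\{a,c,d\}\), and \(\{a,c\}\) is not a face.  In
\(\Delta_{s+n_d}\), the vertex \(c\) is adjacent to the elements of
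\(N_d(h)\).  Lemma~\ref{lem:split} for \(E=S\) and \((y,y',w)=(c,a,d)\)
leaves at most two values of \(h\).  Varying \(a\) and interchanging \(c,d\),
we get at most \(12\) elements.

\emph{The sets \(N_c(h),N_d(h)\) share two elements \(y,y'\).}
Let \(w\) be the third element of \(Z\), and put \(s=n_y+n_{y'}-h\).  Then
\[
A\in\Delta_s(S^\vee)\quad\Longleftrightarrow\quad
h-n_y-n_{y'}+n_A\notin S.
\]
So \(y\) and \(y'\) are vertices, and they are adjacent neither to each
other nor to \(c\) or \(d\).  They are adjacent in
\(\Delta_{s+n_w}(S^\vee)\), because \(h-n_w\notin S\).
Lemma~\ref{lem:split} for \(E=S^\vee\) leaves at most \(2\tau\) values of
\(h\) for each \(w\), hence at most \(6\tau\) in all.

\emph{The sets \(N_c(h),N_d(h)\) are distinct and have two elements each.}
There are six ordered pairs of such sets.  Lemma~\ref{lem:rigid} gives at
most \(18\tau+1\) elements, including the terminal one.
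\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inequalities in part~(1) are Proposition~\ref{prop:four}, and the
converse is Proposition~\ref{prop:sharp}.  The inequalities in part~(2) are
Propositions~\ref{prop:five-upper} and~\ref{prop:five-lower}.  They show
that a bound on any one of \(\beta_1,\ldots,\beta_4\) bounds \(\rho\), and
that a bound on \(\rho\) bounds all four.
\end{proof}

\subsection{Symmetric and nearly Gorenstein semigroups}

Theorem~\ref{thm:main} turns a bound on the type into a bound on the whole
resolution.  It therefore gives the five-generated cases of Bresinsky's
problem and of Stamate's question \cite[Question~3.7]{Stamate18}.  For the
nearly Gorenstein semigroups that are not almost symmetric, a type bound is
proved in \cite{MSfive}.  We include a short argument based on the device
used in \cite{Zhang26}: a suitable translate of the canonical ideal contains
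two generators of \(S\).

\begin{corollary}\label{cor:NG}
Let \(e=5\).  If \(S\) is symmetric, then \(\rho\le375\).  If \(S\) is nearly
Gorenstein, then its Betti numbers are bounded by an absolute constant.
\end{corollary}

\begin{proof}
The first assertion is the case \(\tau=1\).  If \(S\) is almost symmetric,
then \(\tau\le473\) \cite[Theorem~2]{Mos23}.  Suppose \(S\) is nearly
Gorenstein but not almost symmetric, with Frobenius number \(F\).  By
\cite[Propositions~1.1 and~1.3]{MS21}, there are indices \(l\ne i\) such
that \(p=F+n_l\) satisfies \(p-n_i\in\PF(S)\), and \(p-f\in S\) for all
\(f\in\PF(S)\).

Let \(H\) be generated by the other three generators.  No factorization of
\(p\) involves \(l\) or \(i\).  The same holds for \(p-f\) when
\(f\in\PF(S)\setminus\{p-n_l,p-n_i\}\), since distinct pseudo-Frobenius
numbers do not differ by an element of \(S\).  These \(\tau-2\) elements
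\(p-f\) therefore lie in
\[
E=\{s\in H:p-s\notin H\}=H\cap(p+H^\vee).
\]
They are minimal generators of \(E\).  Indeed, if \(p-f-n_w\in H\), then
\(f+n_w\in S\) is a summand of \(p\), so it lies in \(H\), and
\(p-f-n_w\notin E\).

By Lemma~\ref{lem:isolated}, \(H^\vee\) has at most two generators, so \(E\)
is a union of at most two sets \(H\cap(u+H)\).  If \(s\) is a minimal
generator of such a set, then factorizations of \(s\) and \(s-u\) in \(H\)
have disjoint supports.  Hence one of \(s,s-u\) is a multiple of a single
generator of \(H\), and each of these six possibilities allows at most one
\(s\).  Thus \(\tau\le14\), and Theorem~\ref{thm:main} applies.
\end{proof}

\appendix
\section{Sharpness examples}\label{app:sharp}

We construct semigroups with \(T=4\) and \(G=0\), and then modify them so
that \(T\) increases by one at a time while \(\rho\) and \(G\) stay fixed.
As in \cite{Br88,Chomicz26}, we separate the critical relations from those
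with two generators on each side.

Let \(n=(n_1,n_2,n_3,n_4)\) consist of positive integers with greatest common
divisor one, and put \(L=\{\lambda\in\Z^4:\lambda\cdot n=0\}\).  Write
\(\lambda=\lambda^+-\lambda^-\) for the positive and negative parts.  Call
\(\lambda\) \emph{pure at \(i\)} if \(\lambda_i\) is its only positive
coordinate, and \emph{balanced} if it has two positive and two negative
coordinates.  Let \(i\mapsto i'\) be the permutation \((12)(34)\).

Consider vectors \(r_1,\ldots,r_4\in L\), with \(A_i=(r_i)_i\), and a finite
set \(\mathcal B=-\mathcal B\subset L\).  We call these data
\emph{admissible} if the following conditions hold.
\begin{enumerate}
\item[(C1)] For \(j\ne i\), \(-A_j<(r_i)_j\le0\), and \((r_i)_j=0\) is
possible only for \(j=i'\).  The vectors \(r_1-r_2\) and \(r_3-r_4\) are
balanced.
\item[(C2)] Each \(\lambda\in\mathcal B\) is balanced and has
\(|\lambda_i|<A_i\) for all \(i\).  If \(\lambda\ne\mu\) in \(\mathcal B\)
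have the same signs, then \(|\lambda_i|>|\mu_i|\) for some \(i\).
\item[(C3)] Each nonzero \(\lambda\in L\) with \(|\lambda_i|\le A_i\) for all
\(i\) is either some \(\pm r_j\) or a sum of members of \(\mathcal B\) having
the same signs.
\item[(C4)] All six balanced sign patterns occur in \(\mathcal B\).  For some
\(\mu\in\mathcal B\), the coordinate \(\mu_j\) lies strictly between
\(-(r_3)_j\) and \(-(r_4)_j\) for \(j=1,2\), and strictly between
\((r_1)_j\) and \((r_2)_j\) for \(j=3,4\).
\end{enumerate}
Let \(z\) be the number of indices \(i\) with \((r_i)_{i'}=0\).

\begin{lemma}[Betti numbers of admissible data]\label{lem:admissible}
Given admissible data, \(S=\langle n_1,\ldots,n_4\rangle\) has embedding
dimension four, \(\rho=4+|\mathcal B|/2\), and \(\rho-\tau=1+z\).
\end{lemma}

\begin{proof}
\emph{Critical degrees.}
Let \(\lambda\in L\) be pure at \(i\) with \(\lambda_i\) minimal.  If
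\(\lambda_j\le-A_j\), then \(\lambda+r_j\) is also pure at \(i\).  Minimality
forces \((r_j)_i=0\), so \(j=i'\).  After adding \(r_{i'}\) finitely many
times we reach a vector covered by (C3), which must be \(r_i\).  Since
\(r_i-r_{i'}\) is balanced, no addition took place, and \(\lambda=r_i\).
Hence \(\alpha_i=A_i\ge2\), and the only factorizations of \(A_in_i\) are
\(r_i^+\) and \(r_i^-\).  So the generators are minimal, the four critical
degrees are distinct, and \(T=z+2(4-z)=8-z\).

\emph{The other relations.}
Any other disconnected \(\Delta_s\) consists of two disjoint edges.  Choose
factorizations \(p,q\) of \(s\) with these supports.  If \(p_i\ge A_i\), the
factorization \(p-r_i\) meets both edges, which is impossible.  The same
applies to \(q\).  By (C3), \(p-q\) is a sum of members of \(\mathcal B\)
with the same signs.  If there were several summands and \(\mu\) were one of
them, \(p-\mu\) would be a factorization with full support.  So
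\(p-q\in\mathcal B\).

Conversely, let \(\lambda\in\mathcal B\), and suppose that
\(\lambda^+\cdot n\) has a factorization \(p\ne\lambda^\pm\).  Neither
\(\lambda^+-p\) nor \(\lambda^--p\) can be pure, as \(|\lambda_i|<\alpha_i\).
Hence \(p_i<|\lambda_i|\) for every \(i\).  Applying (C3) to \(\lambda^+-p\)
gives a member \(\mu\ne\lambda\) of \(\mathcal B\) with the signs of
\(\lambda\) and with \(|\mu_i|\le|\lambda_i|\) for all \(i\).  This
contradicts (C2).  Thus \(\rho=4+|\mathcal B|/2\), and the vectors of
\(\mathcal L=\mathcal B\cup\{\pm r_1,\ldots,\pm r_4\}\), taken up to sign,
form a minimal presentation.

\emph{Vanishing of \(G\).}
Suppose \(\Delta_s\) has dimension one and an inner edge \(W=\{c,d\}\), with
complement \(\{a,b\}\).  Let \(p\) be a factorization of \(s\) with support
\(W\), and let \(\mathbf e_i\) denote the unit vectors.  Every vector of
\(\mathcal L\) has at least three nonzero coordinates.  So a factorization
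\(v\) supported in \(W\) has \(v\cdot n\notin Q_W\) if and only if
\(v\ge\lambda^+\) for some \(\lambda\in\mathcal L\).  Since \(W\) is inner,
there are distinct \(\lambda,\nu\in\mathcal L\) with
\[
\lambda^+\le p-\mathbf e_c,\qquad \nu^+\le p-\mathbf e_d,
\]
while no \(\mu\in\mathcal L\) has \(\mu^+\le p-\mathbf e_c-\mathbf e_d\).

If \(\lambda\) were negative at both \(a\) and \(b\), then \(p-\lambda\)
would give a face \(\{a,b,c\}\).  The same argument applies to \(\nu\).  It
follows that \(\{\lambda,\nu\}\) is \(\{-r_3,-r_4\}\) when \(W=\{1,2\}\), is
\(\{-r_1,-r_2\}\) when \(W=\{3,4\}\), and is \(\{r_c,r_d\}\) otherwise.  In
each case (C2) and (C4) supply \(\mu\in\mathcal B\) with
\(\mu^+\le p-\mathbf e_c-\mathbf e_d\), a contradiction.  Hence \(G=0\), and
Proposition~\ref{prop:formula} gives \(\rho-\tau=1+z\).
\end{proof}

\begin{proposition}[Sharpness]\label{prop:sharp}
If \(\rho=9\) or \(\rho\ge11\), and \(1\le\rho-\tau\le5\), then some
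numerical semigroup of embedding dimension four has type \(\tau\) and
\(\rho\) minimal relations.
\end{proposition}

\begin{proof}
\emph{Examples with \(z=4\).}
Write \(\rho=2k+5+\delta\), with \(\delta\in\{0,1\}\) and \(k\ge2+\delta\).
Put
\[
n_1=4k^2+(6+4\delta)k+1,\quad n_2=n_1+2k,\quad n_3=8k^2,\quad n_4=4k^2+2k.
\]
These have greatest common divisor one, because \(\gcd(n_3,n_4)=2k\).  The
vectors
\[
\kappa=(2,-2,-1,2),\quad u_0=(1,-1,-k-1,2k+1),\quad
p_0=(0,2k,-1-\delta,-2k-1)
\]
lie in \(L\).  They form a basis, since their minor on the first three
coordinates is \(\pm n_4\).  Define
\begin{align*}
u_t&=u_0-t\kappa=(1-2t,\ 2t-1,\ t-k-1,\ 2k+1-2t),\\
p_t&=p_0+t\kappa=(2t,\ 2k-2t,\ -1-\delta-t,\ 2t-2k-1),\\
q_t&=p_k-u_0-t\kappa=(2k-1-2t,\ 2t+1,\ t-\delta,\ -2k-2-2t).
\end{align*}
Take \(r_1=p_k\), \(r_2=p_0\), \(r_3=-p_0-u_0\), and \(r_4=-q_\delta\).  Then
\(z=4\) and
\[
(A_1,A_2,A_3,A_4)=(2k,\ 2k,\ k+2+\delta,\ 2k+2+2\delta).
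\]
Let \(\mathcal B\) consist of
\(\kappa,u_0,\ldots,u_k,p_1,\ldots,p_{k-1}\), of \(q_0\) if \(\delta=1\), and
of their negatives.  Thus \(|\mathcal B|/2=2k+1+\delta\).  Conditions (C1),
(C2), and (C4) can be read from the coordinates, with \(\mu=p_1\).

To check (C3), write a vector of \(L\) as \(\lambda=lp_0+ju_0+i\kappa\), and
put \(x=j+2i\).  Then
\[
\lambda=\Bigl(x,\ 2kl-x,\ -l(1+\delta)-\tfrac12\bigl(x+j(2k+1)\bigr),\
x+2kj-l(2k+1)\Bigr).
\]
Suppose its coordinates are bounded in absolute value by
\(A_1,\ldots,A_4\).  After a change of sign, \(l\in\{0,1,2\}\), and
\(j\ge0\) if \(l=0\).
\begin{itemize}
\item Let \(l=0\).  The first and fourth coordinates force \(j\le2\).  For
\(j=0\), \(\lambda\) is a multiple of \(\kappa\).  For \(j=1\), it is some
\(u_t\) with \(0\le t\le k\), or \(u_0+\kappa\).  For \(j=2\), we have
\(-2k\le x\le-2\), so \(\lambda=u_1+u_t\) with \(1\le t\le k\).
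\item Let \(l=1\).  Then \(0\le x\le2k\), \(x+j(2k+1)\le2k+2\), and
\(x+2kj\ge-1-2\delta\).  So \(\lambda\) is \(-r_3\), or \(p_t\) with
\(0\le t\le k\), or \(q_t\) with \(0\le t\le\delta\).
\item Let \(l=2\).  Then \(x=2k\), and the last two coordinates force
\(j=0\).  So \(\lambda=p_1+p_{k-1}\).
\end{itemize}
This proves (C3).

\emph{Lowering \(z\).}
Given admissible data with \((r_i)_a=0\), where \(a=i'\), choose a large
integer \(D\equiv1\pmod{n_a}\), and put
\[
\tilde n_a=n_a,\qquad \tilde n_i=Dn_i+n_a^2,\qquad
\tilde n_j=Dn_j\quad(j\ne a,i).
\]
These integers are congruent to the \(n_j\) modulo \(n_a\), so their greatest
common divisor is one.  Let \(\theta\) replace the coordinate \(\lambda_a\)
by \(D\lambda_a-n_a\lambda_i\) and fix the others.  It maps \(L\) into the
relation lattice \(\tilde L\) of \(\tilde n\).  It is bijective, since
forgetting the \(a\)th coordinate identifies both lattices with the solutions
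of the same congruence modulo \(n_a\).

After division of the \(a\)th coordinate by \(D\), the map \(\theta\) tends
to the identity as \(D\to\infty\).  So for large \(D\) it preserves the
strict inequalities in (C1), (C2), and (C4).  It makes \((r_i)_a\) negative
and leaves the other zero entries unchanged.  Only finitely many
\(\lambda\in L\) have \(|\lambda_j|\le A_j\) for all \(j\ne a\).  For large
\(D\), those among them with \(|\theta(\lambda)_a|\le\theta(r_a)_a\) also
have \(|\lambda_a|\le A_a\).  Hence (C3) is preserved as well.

We thus obtain admissible data with the same \(|\mathcal B|\) for each of
\(z=4,3,2,1,0\), and Lemma~\ref{lem:admissible} completes the proof.
\end{proof}

\section*{Declaration of AI use}

The arguments and the text of this paper were produced by an AI system.  No
proof relies on a computer calculation.

\end{document}
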